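# Associated varieties of highest weight modules attached to spherical nilpotent orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Ma, Xiao and Xie classified the simple highest weight modules attached to the minimal nilpotent orbit and found their associated varieties. We solve both problems for all spherical nilpotent orbits, in every type and at every infinitesimal character.

## 1. Introduction

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex simple Lie algebra, with adjoint group $G$, Borel subgroup $B$, roots $\Phi\supset\Phi^+\supset\Delta$ and Weyl group $W$. Let $L(\lambda)$ be the simple module of highest weight $\lambda-\rho$.

The variety of its annihilator is the closure of a nilpotent orbit $\mathcal O_\lambda$. Its associated variety $V(\lambda)$ is a union of *orbital varieties* of $\mathcal O_\lambda$, that is, closures of components of $\mathcal O_\lambda\cap\mathfrak n$. The problem is to say which ones occur.

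### Previous results

- [BMXX], extending Joseph [J3], solves the problem for the minimal orbit. There $V(\lambda)=\bigcup\overline{Be_\alpha}$, over the simple roots with $\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{>0}$.
- Bai, Jiang and Wang [BJW] treat the minimal special orbit at integral infinitesimal character, where $V(\lambda)$ is irreducible.
- The answer is known for highest weight Harish-Chandra modules [BHXZ]. For their characteristic cycles see [BF, BZ].
- There are algorithms for $\mathcal O_\lambda$ (see [BJL] and the references in [BJW]), but no general description of $V(\lambda)$. It can be reducible for integral $\lambda$ [Ta], even in type $A$ [Wi].

### What is new

A nilpotent orbit $Ge$ is *spherical* if it has a dense $B$-orbit, or equivalently if $(\operatorname{ad}e)^4=0$ [Pa]. Call $L(\lambda)$ spherical if $\mathcal O_\lambda$ is. **We list all spherical $L(\lambda)$ and determine $V(\lambda)$ for each of them.**

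This contains the case treated in [BMXX]. It also contains that of [BJW] outside $G_2$, whose minimal special orbit is not spherical. For integral cells containing Harish-Chandra modules there is overlap with [BF, BZ]. The main new cases are the nonintegral weights beyond the minimal orbit, and the orbits with $(\operatorname{ad}e)^3\ne0$.

The proof uses star operations, as in [J2, Mc], to compute the basis dual to the Joseph polynomials. The link between spherical orbits and fully commutative elements comes from [FS]. Link patterns for square-zero orbital varieties appear in [Me, BM], and their relation to Joseph polynomials in [DZ, RTVZ]. Bases made of products of orthogonal roots are studied in [GX].

## 2. Statement of results

We use Bourbaki's numbering and omit parts equal to $1$ from Jordan types. For $S\subset\Phi^+$ put $e_S=\sum_{\gamma\in S}e_\gamma$. A set $J\subset\Delta$ is *independent* if its roots are pairwise orthogonal. The spherical orbits are exactly the $Ge_J$ with $J$ independent [Pa].

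Write $\operatorname{Irr}\mathcal O$ for the set of orbital varieties of $\mathcal O$. For $\alpha\in\Delta$, let $P_\alpha$ be the minimal parabolic subgroup and $\mathfrak u_\alpha$ the nilradical of its Lie algebra. For an orbital variety $X$ and $x\in W$, put
$$D(X)=\{\alpha\in\Delta: X\not\subset\mathfrak u_\alpha\},\qquad \mathfrak n_x=\mathfrak n\cap x\mathfrak n^-,\qquad \mathcal V_x=\overline{B\mathfrak n_x}.$$
Then $D(\mathcal V_x)$ is the left descent set $D(x)$. Let $w_J$ be the longest element of $W_J$. An element is *fully commutative* if it has no reduced factorization $u\,w_{\alpha\beta}\,v$ with $\alpha,\beta$ adjacent.

A *link pattern* $\pi$ is a set of disjoint, noncrossing arcs $(a,b)$, $1\le a<b\le n$, with no free (unmatched) point under an arc. We identify $(a,b)$ with $\varepsilon_a-\varepsilon_b$. The free points are numbered from the right: $c_1>c_2>\cdots$.

We first attach a set $S(X)$ of orthogonal roots to each nonzero spherical orbital variety.

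**Proposition 1.**

(a) *Types $A,D,E$.* Let $\mathcal S$ be the smallest family of sets of roots that contains the independent sets and is closed under
$$S\mapsto s_\alpha s_\beta S\qquad(\alpha\in S\cap\Delta,\ \beta\in\Delta\text{ adjacent to }\alpha).$$
For $S\in\mathcal S$, exactly one $X_S\in\operatorname{Irr}(Ge_S)$ contains $e_S$. Every spherical orbital variety $X$ is some $X_S$, and we let $S(X)$ be any such $S$. In type $A$, $\mathcal S$ is the set of link patterns and $\pi\mapsto X_\pi$ is injective.

(b) *Types $B_n,C_n$.* The members of $\operatorname{Irr}\mathcal O$ are indexed by the link patterns below. The member $Y_\pi$ is the one whose projection to the standard Levi subalgebra $\mathfrak{gl}_n$ is dense in $X_\pi$. With $r=j-|\pi|$, define $S(Y_\pi)$ to be $\pi$ together with the extra roots listed.

| row | type | $\mathcal O$ | arcs in $\pi$ | extra roots |
|---|---|---|---|---|
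| 1 | $B_n$ | $[2^{2j}]$ | $j$ | none |
| 2 | $B_n$ | $[3,2^{2j-2}]$ | $\le j$ | the first $r$ of $\varepsilon_{c_1},\ \varepsilon_{c_2}+\varepsilon_{c_3},\ \varepsilon_{c_4}+\varepsilon_{c_5},\dots$ |
| 3 | $C_n$ | $[2^{2j}]$ | $\le j$ | $2\varepsilon_{c_i}$ for $i=1,3,\dots,2r-1$ |
| 4 | $C_n$ | $[2^{2j+1}]$ | $\le j$ | $2\varepsilon_{c_i}$ for all $i\ne2,4,\dots,2r$ |

(c) *Types $F_4,G_2$.* The orbital varieties of $A_1+\tilde A_1$ in $F_4$ are the nine $\mathcal V_y$ below. Here $213$ means $s_2s_1s_3$, and roots are written in the basis $\Delta$.

| $y$ | $S$ | $y$ | $S$ | $y$ | $S$ |
|---|---|---|---|---|---|
| 13 | 1000, 0010 | 213 | 0100, 1110 | 324 | 0010, 0122 |
| 14 | 1000, 0001 | 3213 | 0010, 1220 | 2324 | 0100, 0122 |
| 24 | 0100, 0001 | 43213 | 0001, 1242 | 12324 | 1000, 1222 |

For the orbits $A_1$ and $\tilde A_1$ of $F_4$ and $G_2$, the set $D(X)$ is a singleton that determines $X$. We put $S(X)=D(X)$.

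Let $\Phi_\lambda=\{\gamma:\langle\lambda,\gamma^\vee\rangle\in\mathbb Z\}$. Say that $\lambda$ is *positive* on $\Psi\subset\Phi_\lambda$ if $\langle\lambda,\gamma^\vee\rangle>0$ for all $\gamma\in\Psi\cap\Phi^+$.

**Theorem A.** Let $\lambda$ be nonintegral. Then $L(\lambda)$ is spherical if and only if one of the following holds.

(i) $\lambda$ is positive on $\Psi=\Phi_\lambda$, and $\Psi$ is in the table below. Here $1\le j\le n/2$, $1\le a\le n$ and $A_0=D_1=\emptyset$. Classical subsystems are the standard ones, up to signed permutations of coordinates.

| $\mathfrak g$ | $\Psi\mapsto\mathcal O_\lambda$ |
|---|---|
| $A_{n-1}$ | $A_{j-1}A_{n-j-1}\mapsto[2^j]$ |
| $B_n$ | $B_jB_{n-j}\mapsto[2^{2j}]$; $\ B_{n-1}\mapsto[3]$; $\ A_{n-1}\mapsto[3,2^{2\lceil n/2\rceil-2}]$ |
| $C_n$ | $D_aC_{n-a}\mapsto[2^{\min(2a,\,2n-2a+1)}]$; $\ A_{n-1}\mapsto[2^n]$ |
| $D_n$ | $D_jD_{n-j}\mapsto[3,2^{2j-2}]$; $\ A_{n-1}\mapsto$ its Richardson orbit $[2^{2\lfloor n/2\rfloor}]$ |
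| $E_6$ | $D_5\mapsto2A_1$; $\ A_5A_1\mapsto3A_1$ |
| $E_7$ | $E_6\mapsto(3A_1)''$; $\ D_6A_1\mapsto(3A_1)'$; $\ A_7\mapsto4A_1$ |
| $E_8$ | $E_7A_1\mapsto3A_1$; $\ D_8\mapsto4A_1$ |
| $F_4$ | $C_4\mapsto A_1$; $\ B_3A_1\mapsto A_1+\tilde A_1$ |
| $G_2$ | $A_2\mapsto A_1$; $\ A_1A_1\mapsto\tilde A_1$ |

(ii) $\mathfrak g$ has type $B_n$, $\Phi_\lambda=\Psi\times B_1$ with $\Psi=B_{n-1}$, and $\lambda$ is positive on $\Psi$ but not on $B_1$. Then $\mathcal O_\lambda=[3]$.

(iii) $\mathfrak g$ has type $C_n$, $\lambda\in(\frac12+\mathbb Z)^n$, and the $\mathfrak{so}_{2n}$-module with parameter $\lambda$ has orbit $[2^{2j}]$ for some $j\ge0$. (Theorem B(a) decides this condition.) Then $\mathcal O_\lambda=[2^{\min(2j+1,n)}]$.

In cases (i) and (ii),
$$\boxed{\,V(\lambda)=\bigcup\{X\in\operatorname{Irr}\mathcal O_\lambda:\ S(X)\cap\Psi=\emptyset\}.\,}$$

For integral $\lambda$, let $x_\lambda$ be the longest element with $x_\lambda^{-1}\lambda$ dominant. Thus $\mathfrak n_{x_\lambda}$ is spanned by the $e_\gamma$ with $\gamma>0$ and $\langle\lambda,\gamma^\vee\rangle\le0$.

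In types $B,C$, let $\ell_b$ be the greatest length of a strictly decreasing subsequence of $\lambda_1,\dots,\lambda_b$. Let $\pi(\lambda)$ be the link pattern with $b-\ell_b$ arcs inside $[1,b]$, for every $b$. Lemma 5 shows that it exists in the cases below.

**Theorem B.** Let $\lambda$ be integral and $x=x_\lambda\ne1$.

(a) In types $A,D,E$, the module $L(\lambda)$ is spherical if and only if $(\operatorname{ad}e)^3=0$ for all $e\in\mathfrak n_x$. Then $V(\lambda)=\mathcal V_x$.

(b) In type $G_2$ it is never spherical. In types $B_n,C_n,F_4$ it is spherical if and only if $x$ is fully commutative. In that case let $x$ be star reducible to $w_J$, as in (F5) below, and put $j=|J|$. Then $\mathcal O_\lambda$ is $[3,2^{2j-2}]$ in $B_n$ and $[2^{\min(2j,n)}]$ in $C_n$. In $F_4$ it is $\tilde A_1$ for $j=1$ and $A_1+\tilde A_1$ for $j=2$.

(c) For spherical $L(\lambda)$ in type $B_n$, we have $V(\lambda)=Y_{\pi(\lambda)}$.

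(d) In type $F_4$ with $j=1$, $V(\lambda)$ is the $X\in\operatorname{Irr}\mathcal O_\lambda$ with $D(X)=D(x)$. For $j=2$, the right cell of $x$ contains exactly one $y$ from Proposition 1(c). Then $V(\lambda)$ is $\mathcal V_{24}\cup\mathcal V_{2324}$ if $y=24$, is $\mathcal V_{14}\cup\mathcal V_{12324}$ if $y=14$, and is $\mathcal V_y$ otherwise.

**Theorem C.** In type $C_n$, let $\mathcal O_\lambda=[2^k]$, with $\lambda$ integral or as in A(iii). Put $\pi=\pi(\lambda)$. Call an outermost arc *removable* if the number $t$ of free points to its right satisfies both conditions:

- $t\le k-2|\pi|$;
- $t$ is odd if $\lambda$ is integral, and even in case A(iii).

Then $V(\lambda)$ is the union of the $Y_\sigma$, where $\sigma$ is obtained from $\pi$ by deleting any set of removable arcs. In particular, the number of components is a power of $2$.

**Examples.** In $\mathfrak{sl}_{2j}$, take $\lambda$ positive on $\Phi_\lambda=\{\varepsilon_a-\varepsilon_b:a\equiv b\bmod 2\}$. Every orbital variety of $[2^j]$ occurs, so $V(\lambda)$ has $\frac1{j+1}\binom{2j}j$ components.

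In $C_3$, the weight $s_1s_3\rho$ gives $Y_{\{(1,2)\}}\cup Y_\emptyset$, which is Tanisaki's example. His reducible example in $B_3$ is not spherical.

## 3. Results quoted

Write $u\sim v$ if $u$ is a nonzero multiple of $v$.

For adjacent $\alpha,\beta$ and $y$ shortest in $W_{\alpha\beta}y$, remove the shortest and longest elements from this coset. What remains consists of two *left strings*: $s_\alpha y,s_\beta s_\alpha y,\dots$ and $s_\beta y,s_\alpha s_\beta y,\dots$. Write $x^*$ for the image of $x$ under reversal of its string. Right strings are defined likewise.

**(F1)** [Sp, J2, BB] The orbital varieties are exactly the $\mathcal V_x$. Those of $\mathcal O$ have dimension $\frac12\dim\mathcal O$. For integral $\lambda$ we have $V(\lambda)=V(x_\lambda\rho)\supset\mathcal V_{x_\lambda}$.

**(F2)** [J2, Ho] Let $p_X\in S(\mathfrak h^*)$ be the torus-equivariant class of $X\subset\mathfrak n$. The $p_X$, $X\in\operatorname{Irr}\mathcal O$, form a basis of the Springer representation $\operatorname{Sp}(\mathcal O)$, realized in its lowest degree. Moreover
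$$s_\beta p_Z=\begin{cases}-p_Z,&\beta\notin D(Z),\\ p_Z+\sum_{X:\,\beta\notin D(X)}n^\beta_{ZX}\,p_X,&\beta\in D(Z).\end{cases}\tag{1}$$
Here $n^\beta_{ZX}\in\mathbb Z_{\ge0}$, and it is positive exactly when $X\subset P_\beta(Z\cap\mathfrak u_\beta)$.

**(F3)** Expand $\operatorname{ch}L(\lambda)=\sum a_\mu\operatorname{ch}M(\mu)$ in Verma characters. Let $p_\lambda$ be the lowest nonzero Taylor term of $\sum a_\mu e^\mu$. Then $p_\lambda$ is a positive combination of the $p_X$ for the components $X$ of $V(\lambda)$ [J2].

The $a_\mu$ are the same as for the reductive algebra with root system $\Phi_\lambda$ [So]. In particular, if $\lambda$ is positive on $\Psi=\Phi_\lambda$, then $p_\lambda\sim\delta_\Psi:=\prod_{\gamma\in\Psi^+}\gamma$.

**(F4)** [KL, J1, BV] The map $x\mapsto\mathcal O_{x\rho}$ identifies two-sided cells with special orbits. It sends $w_J$ to the smallest special orbit whose closure contains $e_J$. Left strings lie in left cells, and right strings lie in right cells.

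On the cell of $\mathcal O$, the polynomial $p_x:=p_{x\rho}$ depends, up to a positive scalar, only on the right cell of $x$. Taking one for each right cell gives a basis of $\operatorname{Sp}(\mathcal O)$. The $p_x$ satisfy (1) with the symmetrized Kazhdan–Lusztig coefficients $\mu(z,x)$.

If $\alpha,\beta$ are adjacent, $\alpha\in D(x)\setminus D(z)$ and $\beta\in D(z)\setminus D(x)$, then $\mu(z,x)$ is $1$ when $x,z$ are neighbours in a left $\{\alpha,\beta\}$-string, and $0$ otherwise.

**(F5)** [Gr] Every fully commutative element of $W$ is *star reducible* to some $w_J$ with $J$ independent. That is, it is reached from $w_J$ by steps, each passing to the next longer element of a left or right string.

**(F6)** [Ca, §13] In types $A,D,E$, a spherical orbit is special exactly when $(\operatorname{ad}e)^3=0$. With $(n;\emptyset)$ the trivial representation, the classical Springer representations are as follows.

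- $A_{n-1}$: $[2^j]\mapsto(2^j1^{n-2j})$.
- $B_n$: $[2^{2j}]\mapsto(\emptyset;2^j1^{n-2j})$ and $[3,2^{2j-2}]\mapsto(1^j;1^{n-j})$.
- $C_n$: $[2^{2j}]\mapsto(1^j;1^{n-j})$ and $[2^{2j+1}]\mapsto(1^{n-j};1^j)$.
- $D_n$: $[3,2^{2j-2}]\mapsto(2^j1^{n-2j};\emptyset)$ and $[2^{2j}]\mapsto(1^{n-j};1^j)$. For $2j=n$ the latter splits between the two very even orbits.

After tensoring with the sign character, the $F_4$ orbits $\tilde A_1$ and $A_1+\tilde A_1$ give the reflection representation and the nine-dimensional space of harmonic quadrics. The $G_2$ orbit $\tilde A_1$ gives a two-dimensional representation.

Let $\{m_X\}$ be the basis of $\operatorname{Sp}(\mathcal O)^*$ dual to $\{p_X\}$. For special $\mathcal O$, let $\{g_x\}$ be dual to the basis in (F4), so that $g_x$ depends only on the right cell of $x$. Call nonzero multiples of these *Joseph forms* and *Goldie forms* respectively. By (F3), for $X\in\operatorname{Irr}\mathcal O_\lambda$,
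$$X\subset V(\lambda)\iff m_X(p_\lambda)\ne0.\tag{2}$$
For integral $\lambda$, this says that $g_{x_\lambda}$ occurs in the expansion of $m_X$.

## 4. Rank two moves

Put $E_\alpha=1+s_\alpha$. Let $U_J\subset\operatorname{Sp}(\mathcal O)^*$ be the space of $W_J$-fixed forms. By (1),
$$E_\beta m_X=\sum_{Z:\,\beta\in D(Z)}n^\beta_{ZX}\,m_Z\qquad(\beta\notin D(X)).\tag{3}$$

**Lemma 1.**

(a) The $m_X$ with $J\subset D(X)$ form a basis of $U_J$. For special $\mathcal O$, so do the distinct $g_x$ with $J\subset D(x)$.

(b) If $J\subset D(X)$, then $X\supset\mathcal V_{w_J}$. Hence if $e_J\in\mathcal O$, then $U_J$ is the line spanned by $m_{\mathcal V_{w_J}}$.

(c) If the orbit of $\mathcal V_x$ is spherical, then $x$ is fully commutative and $D(x)$ is independent.

*Proof.* (a) By (1), the $(-1)$-eigenspace of $s_\alpha$ is spanned by the $p_X$ with $\alpha\notin D(X)$. Its annihilator is $U_\alpha$. The same argument applies to the $p_x$.

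(b) Since $X$ is closed and torus-stable, it contains its projection to the Levi subalgebra $\mathfrak l_J$. This projection contains a regular nilpotent element of $\mathfrak l_J$. So $X\supset\mathfrak n\cap\mathfrak l_J=\mathfrak n_{w_J}$.

(c) A reduced factor $w_{\alpha\beta}$ of $x$ puts a conjugate of $e_\alpha+e_\beta$ in $\mathfrak n_x$. For adjacent roots, $\operatorname{ad}(e_\alpha+e_\beta)^4\ne0$. ∎

From now on $\mathcal O$ is spherical. For adjacent $\alpha,\beta$ we then have $U_{\alpha\beta}=0$. Averaging $m\in U_\alpha$ over $W_{\alpha\beta}$ gives
$$-w_{\alpha\beta}m=\begin{cases}E_\beta m&\text{for a simple bond},\\ E_\alpha E_\beta m-m&\text{for a double bond}.\end{cases}\tag{4}$$

**Lemma 2.** Let $\alpha\in D(X)$. Let $\beta$ be joined to $\alpha$ by a simple bond, or by a double bond with $\beta$ long.

(a) $E_\beta m_X\sim m_Y$ for some $Y\in\operatorname{Irr}\mathcal O$, and $w_{\alpha\beta}m_X$ is also a Joseph form.

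(b) For a simple bond, $X\mapsto Y$ is a bijection from $\{X:\alpha\in D(X)\}$ to $\{Y:\beta\in D(Y)\}$. If $e,e'\in\mathcal O\cap\mathfrak n$ are conjugate under the parabolic subgroup $P=P_{\alpha\beta}$, with $e\notin\mathfrak u_\alpha$ and $e'\notin\mathfrak u_\beta$, then $e\in X\iff e'\in Y$.

*Proof.* Let $q:\mathfrak p\to\mathfrak l$ be the projection to the Levi quotient, which has type $A_2$ or $B_2$. Let $\mathcal O'$ be its subregular orbit. For $\gamma\in\{\alpha,\beta\}$, Richardson's theorem shows that $\Omega_\gamma=\mathcal O'\cap q(\mathfrak u_\gamma)$ is a single $P_\gamma$-orbit. Both sets have dimension $\frac12\dim\mathcal O'$ and contain $f=e_{\alpha+\beta}$.

Let $H\subset P$ be the stabilizer of $f\in\mathfrak l$. The index $[H:H\cap P_\gamma]$ is the number of lines of type $\gamma$ in the subregular Springer fibre. It is $1$ for $\gamma=\alpha$. For $\gamma=\beta$ it is $1$ for a simple bond and $2$ for a double bond.

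Put $F=\mathcal O\cap q^{-1}(f)$. Then
$$\mathcal O\cap q^{-1}(\Omega_\gamma)=P_\gamma\times_{H\cap P_\gamma}F.$$
Its components are the $P_\gamma C$, where $C$ runs over the components of $F$ modulo $H\cap P_\gamma$. The dimension of $P_\gamma C$ does not depend on $\gamma$.

By Lemma 1(c), each $Z\in\operatorname{Irr}\mathcal O$ lies in $\mathfrak u_\gamma$ for some $\gamma\in\{\alpha,\beta\}$, and it is then $P_\gamma$-stable. Hence, if $q(Z)$ meets $\mathcal O'$, there is a component $C$ with
$$Z=\overline{P_\gamma C},\qquad PZ\cap F=HC.\tag{5}$$

Since $e_\alpha\in X$, we can write $X=\overline{P_\beta C}$. Put $Y=\overline{P_\alpha C}$, which is an orbital variety by its dimension. It equals $\overline{P_\alpha hC}$ for every $h\in H$. There are at most two varieties $\overline{P_\beta hC}$; call them $X$ and $X'$. For a simple bond, $X=X'$.

If $n^\beta_{ZX}>0$, then $C\subset PZ$, so (5) gives $Z=Y$. Conversely $C\subset Y\cap\mathfrak u_\beta$, so $n^\beta_{YX}>0$. The same holds for $X'$. In the same way, $n^\alpha_{ZY}>0$ exactly when $Z\in\{X,X'\}$. Thus
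$$E_\beta m_X=a\,m_Y,\qquad E_\beta m_{X'}=a'm_Y,\qquad E_\alpha m_Y=b\,m_X+b'm_{X'}$$
with positive integer coefficients, the last term being omitted if $X'=X$.

For a simple bond, (4) now proves (a). For a double bond, $E_\beta E_\alpha=1-w_{\alpha\beta}$ on $U_\beta$, so its positive eigenvalue on $m_Y$ is $2$. Either $X'=X$ and $ab=2$, or $a=a'=b=b'=1$. In both cases (4) gives $-w_{\alpha\beta}m_X=m_{X'}$.

For (b), the construction is symmetric in $\alpha$ and $\beta$, and both membership conditions say that $Pe$ meets $C$. ∎

**Lemma 3.**

(a) If $x'=s_\beta x>x$ and $\mathcal V_x,\mathcal V_{x'}\in\operatorname{Irr}\mathcal O$, then $m_{\mathcal V_{x'}}$ occurs in $E_\beta m_{\mathcal V_x}$.

(b) For a simple bond, $\mathcal V_x$ is constant on right strings and its orbit is constant on left strings. If this orbit is spherical, then $m_{\mathcal V_{x^*}}\sim w_{\alpha\beta}m_{\mathcal V_x}$.

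*Proof.* (a) We have $s_\beta\mathfrak n_x\subset\mathfrak n_{x'}\cap\mathfrak u_\beta$. Apply (F2) and (3).

(b) Let $x=ys_\alpha$, $x'=ys_\alpha s_\beta$ be a right string. The root subgroup of $y\beta$ lies in $B$ and normalizes $\mathfrak n_y$. It sweeps $\mathfrak n_x=\mathfrak n_y\oplus\mathfrak g_{y\alpha}$ onto a dense subset of $\mathfrak n_{x'}=\mathfrak n_x\oplus\mathfrak g_{y(\alpha+\beta)}$.

Let $x=s_\alpha y$, $x'=s_\beta x$ be a left string. The root subgroup of $-\alpha$ normalizes $\mathfrak n_{x'}\cap\ker q$. It sweeps $s_\beta\mathfrak n_x$ onto a dense subset of $\mathfrak n_{x'}$. So the orbits agree. The last claim follows from (a), Lemma 2 and (4). ∎

**Lemma 4.** Let $\mathcal O$ be special, let $x$ lie in its cell, and let $\alpha\in D(x)$. If $\beta$ is joined to $\alpha$ by any simple or double bond, then $w_{\alpha\beta}g_x\sim g_{x^*}$.

*Proof.* View a form $g$ as the function $z\mapsto g(p_z)$ on the cell. Forms in $U_\alpha$ or $U_\beta$ are supported on left $\{\alpha,\beta\}$-strings. By (F4), $E_\beta$ on $U_\alpha$ and $E_\alpha$ on $U_\beta$ act by summing over string neighbours. Strings have two or three elements, so by (4), $-w_{\alpha\beta}$ acts by reversing them.

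It therefore maps the cone of nonnegative forms in $U_\alpha$ bijectively onto the corresponding cone in $U_\beta$ (simple bond) or $U_\alpha$ (double bond). By Lemma 1(a), the extremal rays of these cones are spanned by Goldie forms. So the image of $g_x$ is a Goldie form, and it is nonzero at $x^*$. ∎

## 5. The dual bases

We prove Proposition 1, together with the following assertions.

**(P)** In types $A,B,D,E,G_2$, and for the orbits $A_1,\tilde A_1$ of $F_4$, the set $S(X)$ is $W$-conjugate to an independent set. The form $m_X$ spans the forms fixed by all $s_\gamma$, $\gamma\in S(X)$.

**(Q)** In the polynomial models described below, $m_X\sim\prod_{\gamma\in S(X)}\gamma$.

### 5.1. Types A, D, E

For independent $S$, Lemma 1(b) gives (P) and the uniqueness of $X_S$.

Let $S'=s_\alpha s_\beta S$ be a move. It sends $\alpha$ to $\beta$. The other roots of $S$ are orthogonal to $\alpha$, so they lie outside $\Phi_{\alpha\beta}$ and stay positive. The elements $e_S$ and $e_{S'}$ are $P_{\alpha\beta}$-conjugate. By Lemma 2(b), exactly one $X_{S'}$ contains $e_{S'}$. By (4), $m_{X_{S'}}\sim s_\alpha s_\beta m_{X_S}$, so (P) persists.

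To see that every $X$ arises, we show that for each fully commutative $x$ there is $S\in\mathcal S$ with $\mathcal V_x=X_S$ and $D(x)\subset S$. We use induction along (F5). Right steps change neither $\mathcal V_x$ nor $D(x)$.

For a left step $x'=s_\beta x$ with $\alpha\in D(x)$, Lemma 3 gives $\mathcal V_{x'}=X_{S'}$, where $S'=s_\alpha s_\beta S$ contains $\beta$. Any other $\gamma\in D(x')$ is orthogonal to $\beta$. It therefore lies in $D(x)$ and is orthogonal to $\alpha$ as well. So $\gamma\in S'$.

### 5.2. Polynomial models and link patterns

Realize $M=\operatorname{Sp}(\mathcal O)^*\otimes\mathrm{sgn}$ as a space of polynomials. Then $U_\alpha$ consists of the $s_\alpha$-anti-invariants, and $E_\alpha$ acts as $1-s_\alpha$. Let $R_j$ be the span of the squarefree monomials of degree $j$ in $\varepsilon_1,\dots,\varepsilon_n$. By (F6):

- in type $A$ and row 1, $M$ is, as an $S_n$-module, the span of the products of $j$ disjoint differences $\varepsilon_a-\varepsilon_b$;
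- in rows 2 and 3, $M=R_j$;
- in row 4, $M=R_{n-j}$.

On a link pattern, the move $s_\alpha s_\beta$ *slides* a short arc $(i,i+1)$ past a neighbouring point. Sliding arcs to the far left one at a time joins every pattern with $i$ arcs to $\pi_i=\{\alpha_1,\alpha_3,\dots,\alpha_{2i-1}\}$. There are $\binom ni-\binom n{i-1}$ such patterns.

So in type $A$, $\mathcal S$ is the set of link patterns. By (P), $m_{X_\pi}\sim a_\pi:=\prod_{\gamma\in\pi}\gamma$. Hence the $X_\pi$ are distinct and $D(X_\pi)=\pi\cap\Delta$. This completes Proposition 1(a).

Now let $x$ be fully commutative of type $B_n$, $C_n$ or $D_n$. Write $x=uy$ with $u\in S_n$ and $y$ shortest in $S_ny$. The projection of $\mathcal V_x$ to $\mathfrak{gl}_n$ is dense in $\mathcal V_u$. By §5.1, $\mathcal V_u=X_{\pi(x)}$ for a unique pattern $\pi(x)$.

**Lemma 5.**

(a) If $x_\lambda$ is fully commutative, then $\pi(x_\lambda)=\pi(\lambda)$.

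(b) Let $Q$ be a set of fully commutative elements, closed under $*$ for the bonds of $S_n$. Let $\pi'$ assign a link pattern to each $x\in Q$. Suppose that the short arcs of $\pi'(x)$ are the roots of $\mathfrak{gl}_n$ in $D(x)$, and that $*$ corresponds to sliding. Then $\pi'(x)=\pi(x)$.

*Proof.* (a) By Spaltenstein's description of orbital varieties [Sp], the elements of $Ge_\pi\cap\mathfrak n$ whose upper left $b\times b$ corners all have the same ranks as those of $e_\pi$ are dense in an orbital variety. That variety must be $X_\pi$. So the generic corner rank on $X_\pi$ is the number of arcs in $[1,b]$.

The corner of $\mathfrak n_{x_\lambda}\cap\mathfrak{gl}_n$ consists of the matrices supported on the partial order "$a<c$ and $\lambda_a\le\lambda_c$". By the König–Dilworth theorem, its generic rank is $b-\ell_b$.

(b) By Lemma 3 in type $A$, $\pi$ has the same two properties as $\pi'$. By symmetry assume $i=|\pi(x)|\ge|\pi'(x)|$. Slide $\pi(x)$ to $\pi_i$. The same slides apply to $\pi'(x)$, and the result contains $\pi_i$, so equals it. Now reverse the slides. ∎

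### 5.3. Types B and C

In each row, let $f_\pi$ be the product of $a_\pi$ and the extra roots. These polynomials are pairwise nonproportional, and their number is $\dim M$. Slides preserve the order of the free points, so they permute the $f_\pi$ up to sign.

It therefore suffices to find one Joseph form $f_\pi$ for each $r$. Lemma 2 then shows that the $f_\pi$ are all the Joseph forms. Lemmas 3 and 5 give $m_{\mathcal V_x}\sim f_{\pi(x)}$.

A polynomial that is a product of independent simple roots $J$ spans $U_J$, since $J$-anti-invariants are divisible by it. This settles $r=0$ in rows 1–3, using $\pi_j$. It also settles $r=1$ in row 2, using $\pi_{j-1}$. For $r=0$ in row 4, apply Lemma 1(b) to $J=\pi_j\cup\{\alpha_n\}$.

We pass from $r$ to $r+1$ by Lemma 2(a).

- In row 2, with $r\ge1$, choose $\pi$ with the arc $(n-2,n-1)$ and with $n$ free. Then $f_\pi\in U_{\alpha_n}$, and $\alpha_n$ is short. The element $w_{\alpha_{n-1}\alpha_n}$ negates $\varepsilon_{n-1}$ and $\varepsilon_n$. It takes $f_\pi$ to $\pm f_\sigma$, where $\sigma$ is $\pi$ without this arc.
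- In rows 3 and 4, choose $\pi$ with the arc $(n-1,n)$. Then $(1-s_n)f_\pi\sim f_\sigma$, where $\sigma$ is $\pi$ without this arc.

This proves Proposition 1(b) and (Q) in these types. In type $B$, (P) follows by the same divisibility argument.

Write $f^B_\pi$ for the polynomials of row 2. The argument for that row also works for Goldie forms, using Lemma 4, which has no condition on root lengths. Hence, for a special orbit with $M=R_j$ in either $B_n$ or $C_n$,
$$g_x\sim f^B_{\pi(x)}.\tag{6}$$

### 5.4. Types F₄ and G₂

For the orbits $A_1$ and $\tilde A_1$, Lemma 1 gives $|D(X)|\le1$. Also $D(X)\ne\emptyset$, since $\operatorname{Sp}(\mathcal O)$ is not the sign representation. Finally $\dim U_\alpha\le1$, by Lemma 1(b) for $A_1$ and by (F6) for $\tilde A_1$. This proves (P) and the last claim of Proposition 1(c).

For $A_1+\tilde A_1$, the model $M$ is the space of harmonic quadrics. Let $f_y$ be the product of the two roots in the table. Each $y$ is reached from $13$, $14$ or $24$ by increasing steps in left strings. So $\mathfrak n_y$ meets $\mathcal O$, and $y$ lies in the cell of $\mathcal O$. By (F1), $\mathcal V_y\in\operatorname{Irr}\mathcal O$.

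We check that $m_{\mathcal V_y}\sim f_y$.

- For $13$, $14$ and $24$, use Lemma 1(b).
- For $213$ and $324$, use Lemma 3(b).
- By Lemma 2, $f_{2324}\sim E_2f_{324}$ is a Joseph form. Lemma 3(a) identifies its variety.
- By Lemma 2, $f_{3213}\sim w_{23}f_{13}$ is a Joseph form. We have $E_3f_{213}\sim f_{13}+f_{3213}$ and $\alpha_1\notin D(3213)$, so Lemma 3(a) identifies its variety.
- For $43213$ and $12324$, use Lemma 3(b).

Since $\dim M=9$, this proves Proposition 1(c) and (Q).

Lemmas 1 and 4 give $g_y\sim f_y$ in the same way, with two exceptions:
$$g_{2324}\sim w_{23}f_{24}\sim(0100)(0121),\qquad g_{12324}\sim w_{12}\,g_{2324}\sim(1000)(1221).$$
The nine forms are pairwise nonproportional, so the nine $y$ represent the nine right cells. Scaling each $g_y$ to be the stated product, we get
$$f_{2324}=g_{2324}+g_{24},\qquad f_{12324}=g_{12324}+g_{14}.\tag{7}$$

## 6. Proof of Theorem B

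If $L(\lambda)$ is spherical, then $x$ is fully commutative, by (F1) and Lemma 1(c). Conversely, let $x$ be fully commutative and star reducible to $w_J$. By (F4), $\mathcal O_\lambda$ is the smallest special orbit above $Ge_J$. In $B_n,C_n,F_4$ this is the spherical orbit stated. In $G_2$ no nonzero spherical orbit is special. This proves (b).

In types $A,D,E$, the condition in (a) is necessary by (F1) and (F6). Suppose it holds. Then $x$ is fully commutative, and by Lemma 3 the orbit of $\mathcal V_x$ is $Ge_J$. This orbit is special, so it equals $\mathcal O_\lambda$.

Lemma 1 gives $g_{w_J}\sim m_{\mathcal V_{w_J}}$. Lemmas 3 and 4 carry this along the star reduction, giving $g_x\sim m_{\mathcal V_x}$. This applies to every element of the cell, so the two bases agree up to scalars. Now (2) proves (a).

Part (c) follows from (2), (6) and Lemma 5(a). Part (d) follows from Lemma 1(a) when $j=1$, and from (2) and (7) when $j=2$. ∎

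## 7. Proof of Theorem A

### 7.1. Classification in the classical types

In type $A$, group the coordinates of $\lambda$ modulo $\mathbb Z$. In the other types, group them modulo $\mathbb Z$ and sign. By (F3), $p_\lambda$ is a product with one factor for each class. Each factor generates a special representation of the Weyl group of its class, in lowest degree. This is the sign representation exactly when $\lambda$ is positive on the roots of that class.

Lowest-degree realizations are generated by Specht polynomials, which are products over columns. For a partition, a column contributes a Vandermonde determinant. For a bipartition $(\mu;\nu)$, it contributes a Vandermonde determinant in the squares, multiplied by the product of its variables if the column lies in $\nu$. So the columns of $\operatorname{Sp}(\mathcal O_\lambda)$ are those of all the classes together. In type $D$ we use the module generated under all signed permutations.

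By (F6), a spherical orbit has at most two columns in total. In type $A$ this leaves exactly two classes, each with the sign representation, as claimed.

In the other types the classes contribute as follows.

- A class of type $B_m$ or $C_m$ gives a single column only for the sign representation $(\emptyset;1^m)$, or for $(1;\emptyset)$ when $m=1$. Indeed $(1^m;\emptyset)$ is not special for $m>1$.
- A class of type $D_m$ gives some $(\mu;\nu)$ with $|\mu|\ge|\nu|$. This is a single column only for the sign representation, which gives $(1^m;\emptyset)$.
- A class outside $\frac12\mathbb Z$ has type $A$. A column of length $c$ in its partition gives $(1^{\lceil c/2\rceil};1^{\lfloor c/2\rfloor})$. This follows by expanding the Vandermonde determinant along its rows of even powers.

Now compare with (F6). There are at most two classes.

If there are two, each gives one column. In type $D$ this yields $D_jD_{n-j}$, and in type $C$ it yields $D_aC_{n-a}$, with $\lambda$ positive in both cases. In type $B$ it yields $B_jB_{n-j}$ or $B_{n-1}$ with $\lambda$ positive, or case (ii).

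If there is one class and it lies outside $\frac12\mathbb Z$, its partition must be a single column. This yields $A_{n-1}$ with $\lambda$ positive. The only other nonintegral single class is $\frac12+\mathbb Z$ in type $C$, which yields (iii).

Conversely, in each of these cases the columns and (F6) give the orbit stated.

### 7.2. Classification in the exceptional types

Put $d=\deg p_\lambda=|\Phi^+|-\frac12\dim\mathcal O_\lambda$. In $E_6,E_7,E_8,F_4,G_2$ the largest spherical orbits have dimensions $40,70,128,28,8$. So a spherical module has $d\ge16,28,56,10,2$ respectively.

By (F3), $d=|\Phi_\lambda^+|$ if $\lambda$ is positive on $\Phi_\lambda$. Each simple factor on which $\lambda$ is not positive lowers $d$ by at least $h-1$, where $h$ is its Coxeter number [BMXX, Table 1].

The system $\Phi_\lambda^\vee$ comes from a proper subdiagram of the extended diagram of $\Phi^\vee$. The proper subsystems with enough positive roots are those of the table, together with $D_6\subset E_7$ and $E_7\subset E_8$.

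The bound on $d$ then leaves only case (i), the value $d=30$ in $E_7$, and the value $d=63$ in $E_8$. In each case there is just one orbit of the resulting dimension [Ca, §13.1]. In case (i) it is the orbit listed. In the other two cases it is $A_2$, which is not spherical.

### 7.3. The associated variety

In cases (i) and (ii), (F3) gives $p_\lambda\sim\delta_\Psi$. Put $S=S(X)$. By (2), we must show that $m_X(\delta_\Psi)\ne0$ exactly when $S\cap\Psi=\emptyset$.

If $\gamma\in S\cap\Psi$, then $s_\gamma$ fixes the form $m_X$, by (P) or (Q), and negates $\delta_\Psi$. So $m_X(\delta_\Psi)=0$.

Suppose now that $S\cap\Psi=\emptyset$. When (P) applies, take $h\in\mathfrak h$ generic in the common kernel of the roots of $S$. The only roots vanishing at $h$ are $\pm S$, so $\delta_\Psi(h)\ne0$. Evaluation at $h$ is fixed by every $s_\gamma$, $\gamma\in S$, so it is a multiple of $m_X$. Hence $m_X(\delta_\Psi)\ne0$.

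In the remaining cases use (Q). Pairing with $\delta_\Psi$ is a nonzero $W(\Psi)$-invariant linear form on $M$. In each case such a form is unique up to scalar, and we identify it.

- Let $\Psi=D_aC_{n-a}$, with $D_a$ on the index set $A$. Then $M=R_a$, and the form is the coefficient of $\prod_{i\in A}\varepsilon_i$. The $a$ roots of $S$ have disjoint supports, and each involves exactly one index of $A$. So this coefficient is nonzero.
- Let $\Psi=A_{n-1}\subset C_n$ be the set of roots vanishing at $\eta\in\{\pm1\}^n$. Then $M$ is a transitive permutation module for $W(\Psi)$, and the form is evaluation at $\eta$. No root of $S$ vanishes there.
- Let $\Psi=B_3\cup\{\pm\zeta\}\subset F_4$. The invariant harmonic quadrics form a line, and the form is evaluation at $\zeta$. Only the roots of $B_3$ vanish there. ∎

## 8. Proof of Theorem C

**Integral weights.** Let $j$ be as in Theorem B, so that $M=R_j$. For a pattern $\sigma$ with $r=j-|\sigma|$, the Joseph form is
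$$f_\sigma\sim a_\sigma\,\varepsilon_{c_1}\varepsilon_{c_3}\cdots\varepsilon_{c_{2r-1}}.$$
This also holds when $k=n=2j-1$, where row 4 applies. For $1\le i<r$, substitute
$$2\varepsilon_{c_{2i+1}}=(\varepsilon_{c_{2i+1}}+\varepsilon_{c_{2i}})+(\varepsilon_{c_{2i+1}}-\varepsilon_{c_{2i}}).$$
We get $f_\sigma\sim\sum f^B_\pi$, summed over the patterns $\pi$ obtained from $\sigma$ by adding any subset of the arcs $(c_{2i+1},c_{2i})$, $1\le i<r$.

Equivalently, $\sigma$ is obtained from $\pi$ by deleting outermost arcs with $t$ odd and $t\le2(j-|\pi|)-1$. These are the removable arcs. Now apply (2) and (6).

**Case A(iii).** Here $M=R_{n-j}$. By (F6), the space $\operatorname{Sp}(\mathcal O_\lambda)$ has a second basis: the Joseph polynomials of $\mathfrak{so}_{2n}$ for the orbit or orbits $[2^{2j}]$. By (F3) and Theorem B(a), $p_\lambda$ is a multiple of the member belonging to $\mathcal V_{x_\lambda}\subset\mathfrak{so}_{2n}$.

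Let $\kappa:R_{n-j}\to R_j$ send each monomial to the product of the complementary variables. It commutes with $S_n$ and anticommutes with the sign change $s_n$. We claim that, up to scalars, it carries the dual of the second basis to the polynomials
$$f^D_\pi=a_\pi\prod_{i=1}^{r}(\varepsilon_{c_{2i-1}}+\varepsilon_{c_{2i}}),\qquad r=j-|\pi|\ge0.$$

For $\pi_j$ this follows from Lemma 1(a). Slides are handled by Lemma 2. The sign change $s_n$ is the diagram automorphism of $D_n$, so it permutes the second basis. If $\pi$ contains $(n-1,n)$, it takes $f^D_\pi$ to the polynomial of $\pi$ without that arc. This produces all $\binom nj$ dual vectors and proves the claim. By Lemma 5, the vector dual to $p_\lambda$ is $f^D_{\pi(\lambda)}$.

For the symplectic Joseph forms, including the case $n=2j$, we have
$$\kappa f_\sigma\sim a_\sigma\,\varepsilon_{c_2}\varepsilon_{c_4}\cdots\varepsilon_{c_{2r}}.$$
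Expanding as before gives $\kappa f_\sigma\sim\sum f^D_\pi$, where $\pi$ adds to $\sigma$ any subset of the arcs $(c_{2i},c_{2i-1})$, $1\le i\le r$.

Equivalently, $\sigma$ is obtained from $\pi$ by deleting outermost arcs with $t$ even and $t\le2(j-|\pi|)$. These are the removable arcs, and (2) finishes the proof. ∎

## 9. An application to quantization

An orbital variety is *weakly quantizable* if it equals some $V(\lambda)$. Theorems A–C list all weak quantizations of spherical orbital varieties. For example, Joseph [J3] showed that just two minimal orbital varieties of $B_n$, $n\ge3$, are weakly quantizable. This is the case $j=1$ of the following.

**Corollary.** For $n>2j\ge2$, exactly $j+1$ of the $\binom nj-\binom n{j-1}$ orbital varieties of $[2^{2j}]$ in $B_n$ are weakly quantizable.

*Proof.* Only $\Psi=B_jB_{n-j}$ gives this orbit. Colour the $j$ indices of the first factor black and the others white. Every colouring occurs for some $\lambda$. The components of $V(\lambda)$ correspond to the patterns whose $j$ arcs all join different colours.

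Suppose there is only one such pattern. It has free points, and they are white. The end of an outermost arc facing a free point must be white, since otherwise it could be rejoined to the nearest free point on that side. So no arc lies between two free points.

Consider the arcs to the left of the free points. If $(a,d)$ lies immediately above $(b,c)$, then $a$ and $b$ have the same colour, since otherwise $(a,b),(c,d)$ would also be allowed. So all left ends are black. Two arcs $(a,b),(b+1,d)$ could then be replaced by $(a,d),(b,b+1)$. Hence the arcs are nested. The same holds on the right.

Thus the pattern has $i$ nested arcs at the left end and $j-i$ at the right end, for some $0\le i\le j$. Conversely, it is the only pattern allowed when the first $i$ and last $j-i$ indices are black. ∎
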